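# Compactness and Orthodox Axiomatizations in Coalgebraic Hybrid Logic

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pure extensions of coalgebraic hybrid logics are known to be strongly complete when the modalities are bounded or neighbourhood-like. We show that, for the language with local binding, compactness of the associated predicate logic suffices. In every compact logic, any weakly complete calculus with the ordinary rules is strongly complete, locally and globally, for all pure extensions. No Name or Paste rules are needed, which answers a question of Schröder and Pattinson. Compactness is also necessary as soon as one relational modality is present. We further give explicit axioms under a one-step condition that is strictly weaker than the earlier ones, and we show that every compact coalgebraic predicate logic is axiomatized by its one-step theory. Applications include instantial neighbourhood logic, coalition logic and preferential conditional logic.

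## Introduction

One attraction of hybrid logic is that completeness survives the addition of arbitrary *pure* axioms, those without propositional variables. The usual price is a pair of rules, Name and Paste, with freshness conditions on nominals. Blackburn and ten Cate [4] showed that over Kripke frames these rules can be traded for axioms once the binder $\downarrow$ is available. Axiomatizations whose rules have no side conditions are called *orthodox*.

Schröder and Pattinson [15] carried pure completeness over to coalgebraic semantics, with and without $\downarrow$. They assume strong one-step completeness, or boundedness together with a finitary form of strong one-step completeness, or a mixture of the two. Their calculi are not orthodox, and they ask whether orthodox ones exist for $\downarrow$. The closest later work is that of Litak, Pattinson, Sano and Schröder [11], who prove strong completeness of coalgebraic predicate logic for neighbourhood-like and bounded structures. They also show that boundedness is necessary within the class of $\omega$-bounded structures. We know of no earlier characterization outside that class.

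Call a structure *compact* if every finitely satisfiable set of sentences of its predicate logic has a countable model. We prove three results.

1. For a compact structure, every weakly complete orthodox calculus for the language with $\downarrow$ is strongly complete for all pure extensions and global assumptions. Neither boundedness nor monotonicity is assumed. In the presence of a relational modality, a non-compact structure has no finitary calculus that is strongly complete over countable models (Theorem 2.5).
2. A single one-step condition, the *pasting property*, yields explicit calculi with and without $\downarrow$, and the one with $\downarrow$ is orthodox (Theorem 3.6). The condition follows from each hypothesis used in [15] and holds in natural cases where all of them fail.
3. A structure is compact if and only if its predicate logic is strongly axiomatized, relative to neighbourhood semantics, by one-step axioms (Theorem 4.1).

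The first result rests on a substitute for generated submodels. In relational semantics, global consequence is reduced to local consequence by passing to the reachable states; Chen and Roşu [6] give a recent refinement for a language with quantifiers. A coalgebra need not have a useful reachability relation. We instead select a maximal set of states on which the theory holds, and retract the model onto it.

## 1. Languages and Calculi

Throughout, $\Lambda$ is a countable set of modal operators of finite arity and $T$ is a *$\Lambda$-structure*. Thus $T$ is a set functor, and each $n$-ary $\heartsuit\in\Lambda$ comes with a relation $t\models\heartsuit(A_1,\dots,A_n)$ between elements $t\in TX$ and subsets of $X$, such that
$$Tf(t)\models\heartsuit(\vec A)\iff t\models\heartsuit(f^{-1}\vec A)\tag{1}$$
for every map $f$. Class-valued functors are harmless, since we may identify elements that satisfy the same expressions. We write $T\times\mathcal P$ for the extension of $T$ by one independent Kripke modality $\Diamond$.

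We use countably infinite supplies of propositional variables $p$, nominals $i$ and state variables $x$. A *name* $u$ is a nominal or a state variable. The language $\mathcal F$ is given by
$$\phi::=p\mid u\mid\neg\phi\mid\phi\wedge\phi\mid\heartsuit(\phi_1,\dots,\phi_n)\mid @_u\phi .$$
The language $\mathcal F_\downarrow$ adds ${\downarrow}x.\phi$. The language $\mathcal F_\exists$ further adds $\exists x.\phi$ and atoms $R(u_1,\dots,u_n)$, with countably many relation symbols of each positive arity. It is a notational variant of coalgebraic predicate logic [11]. Formulas are taken up to renaming of bound variables, and substitution avoids capture. A *sentence* has no free state variables.

A *model* $M=(C,\gamma,V)$ consists of a nonempty set $C$, a map $\gamma:C\to TC$, and an interpretation $V$ of propositional variables by subsets, nominals by states and relation symbols by relations. Under an assignment $g$ of states to state variables, each formula has a truth set $[\![\phi]\!]_g\subseteq C$:

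- a name holds exactly at the state it denotes, and $@_u\phi$ evaluates $\phi$ at that state;
- ${\downarrow}x$ assigns the current state to $x$, and $\exists x$ assigns some state to $x$;
- $\heartsuit(\vec\phi)$ holds at $c$ iff $\gamma(c)\models\heartsuit([\![\vec\phi]\!]_g)$.

A set of sentences is *satisfiable* in $M$ if it holds at some state. We write $M\models\phi$ if $\phi$ holds at all states under all assignments.

A *theory* $\Theta$ is any set of formulas. For a set $\Psi\cup\{\phi\}$ of sentences, $\Theta;\Psi\models\phi$ means that in every model $M\models\Theta$, each state satisfying $\Psi$ satisfies $\phi$. Theories cover both kinds of extension studied in [15]. A global assumption is a sentence in $\Theta$. A pure frame condition is put into $\Theta$ with its nominals replaced by state variables.

A *calculus* for $\mathcal F$ or $\mathcal F_\downarrow$ is a set of axioms and finitary rules that includes the following *basic* ones, as far as they belong to the language (cf. [4, 15]). The basic axioms are the instances of propositional tautologies and
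$$@_u(\phi\to\psi)\to(@_u\phi\to@_u\psi),\qquad \neg@_u\phi\leftrightarrow@_u\neg\phi,\qquad @_uu,$$
$$@_v@_u\phi\leftrightarrow@_u\phi,\qquad u\wedge\phi\to@_u\phi,$$
$$(\mathrm{mob})\quad @_u\phi\to\big(\heartsuit(\psi_1,\dots,\psi_n)\leftrightarrow\heartsuit(@_u\phi\wedge\psi_1,\dots,@_u\phi\wedge\psi_n)\big),$$
$$(\mathrm{DA})\quad @_u\big(({\downarrow}x.\phi)\leftrightarrow\phi[u/x]\big),$$
$$(\mathrm{Name}_\downarrow)\quad ({\downarrow}x.(x\to\phi))\to\phi\qquad(x\text{ not free in }\phi).$$
The basic rules are modus ponens and
$$\frac{\phi}{\phi[u/x]}\qquad\frac{\phi}{@_u\phi}\qquad\frac{\phi}{{\downarrow}x.\phi}\qquad\frac{\phi_1\leftrightarrow\psi_1\ \cdots\ \phi_n\leftrightarrow\psi_n}{\heartsuit(\vec\phi)\leftrightarrow\heartsuit(\vec\psi)},$$
the last of which is called *congruence*. We write $\Theta\vdash\phi$ if $\phi$ is derivable with the members of $\Theta$ as extra axioms. We write $\Theta;\Psi\vdash\phi$ if $\Theta\vdash\bigwedge\Psi_0\to\phi$ for some finite $\Psi_0\subseteq\Psi$, and call $\Psi$ *$\Theta$-consistent* if $\Theta;\Psi\nvdash\bot$.

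A *one-step rule* $\alpha/\beta$ has a propositional premise $\alpha$, and its conclusion $\beta$ is a Boolean combination of formulas $\heartsuit(\vec p)$. It is *sound* if, whenever $\alpha$ evaluates to $X$ under a valuation $\tau$ in $\mathcal PX$, every $t\in TX$ satisfies $\beta\tau$. Derivations may use all substitution instances of such a rule.

**Definition 1.1.** A calculus is

- *orthodox* if its axioms are valid and each of its rules is basic or a sound one-step rule;
- *weakly complete* if it derives every valid formula;
- *fully complete* if, for all $\Theta,\Psi,\phi$, derivability $\Theta;\Psi\vdash\phi$ coincides with $\Theta;\Psi\models\phi$, both over all models and over countable models.

Full completeness includes local and global strong completeness of every pure extension. The rules of an orthodox calculus preserve $M\models\phi$. Such a calculus is therefore fully complete as soon as every $\Theta$-consistent set of sentences is satisfiable in a countable model of $\Theta$.

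**Definition 1.2.** The structure $T$ is *compact* if every finitely satisfiable set of $\mathcal F_\exists$-sentences is satisfiable in a countable model.

## 2. Pure Completeness for Compact Logics

### 2.1. Submodels by Retraction

We need two tools. The first is a form of the fact that nonempty closed subsets of zero-dimensional separable metrizable spaces are retracts (see [9]).

**Lemma 2.1 (Retraction lemma).** *Let $\mathfrak A$ be a countable Boolean subalgebra of $\mathcal PC$, and let $\emptyset\ne G\subseteq C$. Suppose that every point outside $G$ lies in a member of $\mathfrak A$ disjoint from $G$. Then there is a map $r:C\to G$ that is the identity on $G$ and satisfies $r^{-1}(A\cap G)\in\mathfrak A$ for all $A\in\mathfrak A$.*

*Proof.* Enumerate $\mathfrak A$ as $A_1,A_2,\dots$. Let $\Pi_n$ be the finite partition of $C$ generated by $A_1,\dots,A_n$, with $\Pi_0=\{C\}$. For every block $P$ that meets $G$, choose $a_P\in P\cap G$. For $m\notin G$, the hypothesis gives a largest $n$ such that the $\Pi_n$-block $P$ of $m$ meets $G$. Put $r(m)=a_P$.

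If a block of $\Pi_k$ meets $G$, then $r$ maps it into itself. If it misses $G$, then $r$ is constant on it. Hence $r^{-1}(A_k\cap G)$ is a union of blocks of $\Pi_k$. ∎

The second tool is a standard saturation argument (cf. [1]). A *type* is a set of $\mathcal F_\downarrow$-formulas with finitely many free variables in total.

**Lemma 2.2 (Saturation lemma).** *Let $T$ be compact, $\Sigma$ a finitely satisfiable set of $\mathcal F_\downarrow$-sentences, and $\mathcal S$ a countable set of types. Then $\Sigma$ is satisfiable in a countable model with the following property. For each $\pi\in\mathcal S$ and each assignment $g$, if every finite subset of $\pi$ holds at some state under $g$, then so does $\pi$.*

*Proof.* For $\pi\in\mathcal S$ with free variables $\vec x$, let $\pi_j$ be the conjunction of the first $j$ members of $\pi$. Take a relation symbol $W_\pi$, and add to $\Sigma$ the sentences
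$$\forall\vec x\,\exists y.\,W_\pi(\vec x,y),\qquad \forall\vec x\,\forall y.\,\big(W_\pi(\vec x,y)\wedge(\exists z.@_z\pi_j)\to@_y\pi_j\big)\quad(j\in\mathbb N).$$
Any model can be expanded to satisfy those with $j\le J$: for each value of $\vec x$, let $W_\pi$ select a state satisfying $\pi_j$ for the largest possible $j\le J$. The enlarged set is thus finitely satisfiable, and a countable model of it is as required. ∎

**Proposition 2.3.** *If $T$ is compact, then every weakly complete orthodox calculus for $\mathcal F_\downarrow$ is fully complete.*

*Proof.* Let $\Psi$ be a $\Theta$-consistent set of sentences, and put $\Gamma=\{\phi\mid\Theta\vdash\phi\}$. Let $\Gamma_n$ consist of the members of $\Gamma$ whose free variables are among $x_1,\dots,x_n$. Each $\Gamma_n$ is closed under conjunction.

The set $\Psi\cup\Gamma_0$ is finitely satisfiable. Otherwise some $\delta\to\neg\bigwedge\Psi_0$, with $\delta\in\Gamma_0$ and $\Psi_0\subseteq\Psi$ finite, would be valid and hence derivable, contradicting consistency. Apply Lemma 2.2 to this set and to all types $\Gamma_n\cup\{\chi\}$, where $\chi$ has its free variables among $x_1,\dots,x_n$. We obtain a countable model $M=(C,\gamma,V)$ and a state $c$ satisfying $\Psi\cup\Gamma_0$. For a tuple $\vec b=(b_1,\dots,b_n)$, we write $[\![\phi]\!]_{\vec b}$ for the truth set under $x_k\mapsto b_k$.

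*Step 1: good sets.* Call $B\subseteq C$ *good* if every member of $\Gamma$ holds at every state of $B$ under every assignment into $B$. For $n\geq0$ we claim that
$$\{b_1,\dots,b_n,m\}\text{ is good}\iff m\in[\![\delta]\!]_{\vec b}\ \text{ for all }\delta\in\Gamma_n.\tag{2}$$
The implication from left to right is immediate. For the converse, put $b_{n+1}=m$, and consider $\delta\in\Gamma$, a state $b_k$ and an assignment into $\{b_1,\dots,b_{n+1}\}$. Substituting variables according to this assignment turns $\delta$ into some $\delta'\in\Gamma_{n+1}$. Then ${\downarrow}x_{n+1}.@_{x_k}\delta'$ lies in $\Gamma_n$, so it holds at $m$. This says that $\delta$ holds at $b_k$ under the given assignment.

By (2), the set $\{c\}$ is good. Moreover, a nonempty finite good set stays good when the denotation of a nominal $i$ is added, since $\delta\in\Gamma_n$ implies $@_i\delta\in\Gamma_n$.

*Step 2: witnesses.* Let $B=\{b_1,\dots,b_n\}$ be good. Suppose that $\heartsuit(\vec\phi)$ and $\heartsuit(\vec\psi)$ have their free variables among $x_1,\dots,x_n$ and take different truth values at some $b\in B$ under $\vec b$. Put $\chi=\neg\bigwedge_l(\phi_l\leftrightarrow\psi_l)$. We claim that $B\cup\{m\}$ is good for some $m\in[\![\chi]\!]_{\vec b}$.

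Let $\delta\in\Gamma_n$. By congruence, $\Gamma$ contains
$$\heartsuit(\vec\phi)\leftrightarrow\heartsuit(\delta\wedge\vec\phi)\quad\text{and}\quad\heartsuit(\vec\psi)\leftrightarrow\heartsuit(\delta\wedge\vec\psi),$$
where $\delta$ is conjoined to each argument. As $B$ is good, both formulas hold at $b$. So $\heartsuit(\delta\wedge\vec\phi)$ and $\heartsuit(\delta\wedge\vec\psi)$ differ at $b$, and their arguments cannot all have the same truth sets. Hence $[\![\delta\wedge\chi]\!]_{\vec b}\ne\emptyset$. By saturation, some state $m$ satisfies $\Gamma_n\cup\{\chi\}$ under $\vec b$, and (2) proves the claim.

*Step 3: the new carrier.* Starting from $\{c\}$, build an increasing chain of finite good sets by attending infinitely often to each of the following countably many tasks.

- For a state $m$: add $m$ if the result is good.
- For a state $b$ and formulas $\heartsuit(\vec\phi),\heartsuit(\vec\psi)$ with values for their free variables: if $b$ and these values are in the current set and the formulas differ at $b$, add a witness as in Step 2.

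The union $G$ of the chain is good and contains the denotations of all nominals. Let $\mathfrak A$ consist of the sets $[\![\phi]\!]_g$ with $\phi\in\mathcal F_\downarrow$ and $g$ an assignment into $G$. This is a countable Boolean algebra. The second kind of task ensures that, for $b\in G$ and tuples $\vec A,\vec A'$ in $\mathfrak A$,
$$\text{if }A_l\cap G=A'_l\cap G\text{ for all }l,\text{ then }\ \gamma(b)\models\heartsuit(\vec A)\iff\gamma(b)\models\heartsuit(\vec A').\tag{3}$$
If $m\notin G$, then $m$ was rejected at some stage. By (2), $m\in[\![\neg\delta]\!]_{\vec b}$ for some $\delta\in\Gamma$ and some $\vec b$ in $G$. This set belongs to $\mathfrak A$, and it misses $G$ because $G$ is good. So Lemma 2.1 supplies a retraction $r:C\to G$.

*Step 4: the new model.* Let $M'$ have carrier $G$, the restricted valuation, and transition map $\gamma'(b)=Tr(\gamma(b))$. For $b\in G$ and $\vec A$ in $\mathfrak A$,
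$$\gamma'(b)\models\heartsuit(\vec A\cap G)\iff\gamma(b)\models\heartsuit(r^{-1}(\vec A\cap G))\iff\gamma(b)\models\heartsuit(\vec A).$$
The first equivalence is (1). The second is (3), since $r^{-1}(A_l\cap G)$ lies in $\mathfrak A$ and agrees with $A_l$ on $G$.

Induction on $\phi\in\mathcal F_\downarrow$ now gives $[\![\phi]\!]^{M'}_g=[\![\phi]\!]^M_g\cap G$ for all assignments $g$ into $G$. The modal case has just been shown. The cases of $@$ and $\downarrow$ use only that all names denote states of $G$. Since $G$ is good, $M'\models\Theta$, and $c$ satisfies $\Psi$ in $M'$. ∎

### 2.2. The Characterization

We say that $T$ *has a diamond* if there is a unary operator $\Diamond$, primitive or defined by a formula of rank 1, with two properties:

- each $t\in TX$ determines a set $S_t\subseteq X$ such that $t\models\Diamond A$ iff $A\cap S_t\neq\emptyset$;
- every nonempty subset of $X$ is of the form $S_t$.

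This holds for Kripke frames, multigraphs, game frames and every structure $T\times\mathcal P$. A diamond lets us use the spy-point technique of Blackburn and Seligman [3].

**Lemma 2.4.** *Suppose that $T$ has a diamond, and that every finitely satisfiable set of $\mathcal F_\downarrow$-sentences is satisfiable in a countable model. Then $T$ is compact.*

*Proof.* Let $\Sigma$ be a finitely satisfiable set of $\mathcal F_\exists$-sentences. After renaming, we have unused nominals $s,o$ and unused propositional variables $d$, $q_l$ ($l\ge1$) and $p_R$ (one for each relation symbol $R$). Put $D={\downarrow}y.@_s\Diamond(d\wedge y)$. Define a translation into $\mathcal F_\downarrow$ by
$$\begin{aligned}
R(u_1,\dots,u_n)^\circ&=@_s\Diamond\big(p_R\wedge\textstyle\bigwedge_l\Diamond(q_l\wedge\Diamond u_l)\big),\\
(\exists x.\phi)^\circ&={\downarrow}z.@_s\Diamond(d\wedge{\downarrow}x.@_z\phi^\circ)\qquad(z\text{ fresh}),\\
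\heartsuit(\phi_1,\dots,\phi_n)^\circ&=\heartsuit(\phi_1^\bullet,\dots,\phi_n^\bullet),\qquad\phi^\bullet=(D\wedge\phi^\circ)\vee(\neg D\wedge@_o\phi^\circ),
\end{aligned}$$
and by commutation with the other constructs. Let $\Sigma^\circ$ consist of the translated sentences, together with $D$, $@_oD$, and $@_iD$ for all nominals $i$ in $\Sigma$.

A model $M$ in which these last $@$-formulas hold induces a model $M_D$ on $[\![D]\!]$. It restricts the valuation of the symbols of $\Sigma$ and interprets $R$ by $R(\vec x)^\circ$. Its transition map is $Tr\circ\gamma$, where $r$ fixes $[\![D]\!]$ and sends all other states to $V(o)$. By induction, $\phi$ in $M_D$ is equivalent to $\phi^\circ$ in $M$, for states and assignments in $[\![D]\!]$. In the modal case, $\phi^\bullet$ defines the $r$-preimage of the truth set of $\phi$ in $M_D$, so (1) applies.

Conversely, every model $M'=(C',\gamma',V')$ has the form $M_D$, as far as the symbols of $\Sigma$ are concerned. To build $M$, mark the old states by $d$, let $o$ name one of them, and transport $\gamma'$ along the inclusion. For each tuple $\vec a$ in a relation $R$, add a state marked $p_R$ whose $\Diamond$-successors are new states marked $q_1,\dots,q_n$. The $l$-th of these has $a_l$ as its only successor. Finally, add a state named $s$ whose successors are the old states and the states marked by some $p_R$.

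Thus $\Sigma^\circ$ is finitely satisfiable. It is then satisfiable in a countable model $M$, and $\Sigma$ is satisfiable in $M_D$. ∎

Together, these facts give the main result.

**Theorem 2.5.** *For a $\Lambda$-structure $T$, consider the following statements.*

- *(a) $T$ is compact.*
- *(b) Every weakly complete orthodox calculus for $\mathcal F_\downarrow$ is fully complete.*
- *(c) Some orthodox calculus for $\mathcal F_\downarrow$ is fully complete.*
- *(d) Some calculus for $\mathcal F_\downarrow$ is fully complete.*
- *(e) Every finitely satisfiable set of $\mathcal F_\downarrow$-sentences is satisfiable in a countable model.*

*Each statement implies the next. If $T$ has a diamond, all five are equivalent. For arbitrary $T$, statement (a) is equivalent to each of (b)–(e) for $T\times\mathcal P$.*

*Proof.* Proposition 2.3 gives (a)⇒(b). For (b)⇒(c), take all valid formulas as axioms. The implication (c)⇒(d) is trivial. For (d)⇒(e), a finitely satisfiable set is consistent by soundness, and so is satisfiable in a countable model by completeness. Given a diamond, Lemma 2.4 is (e)⇒(a).

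It remains to see that $T$ is compact iff $T\times\mathcal P$ is. For "if", expand $T$-models by the empty relation and take reducts. For "only if", replace $\Diamond\phi$ by ${\downarrow}z.\exists y.(E(z,y)\wedge@_y\phi)$, where $E$ is a relation symbol freed by renaming. ∎

**Example 2.6 (First-order definable structures).** Let $U$ be a countable relational first-order theory with a distinguished unary predicate $L$. For each $n$-ary $\heartsuit$, let $\theta_\heartsuit$ be a sentence using additional unary predicates $P_1,\dots,P_n$. Let $TX$ consist of the pairs $(\mathfrak M,f)$ with $\mathfrak M\models U$ and $f:L^{\mathfrak M}\to X$. Maps act by composition, and
$$(\mathfrak M,f)\models\heartsuit(\vec A)\iff(\mathfrak M,f^{-1}\vec A)\models\theta_\heartsuit.$$

*Every such structure is compact.* Indeed, a $T$-model is a two-sorted first-order structure, with one sort for the states and one for the disjoint union of the structures $\mathfrak M_c$ attached to them. The axioms say that each fibre is a model of $U$ labelled by states. Relativizing $\theta_\heartsuit$ to fibres translates $\mathcal F_\exists$ into this language, so the compactness and Löwenheim–Skolem theorems apply.

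If $U$ is recursively enumerable and $\heartsuit\mapsto\theta_\heartsuit$ is computable, then the valid formulas are recursively enumerable. By Craig's trick, there is then a fully complete orthodox calculus with a decidable set of axioms.

**Example 2.7 (Preferential conditionals).** Let $U$ be the theory of preorders. Following Burgess [5], let $\theta_\Rightarrow$ say that every $m\in P_1$ has some $m'\le m$ in $P_1$ such that all $m''\le m'$ in $P_1$ lie in $P_2$. By Example 2.6, conditional logic over labelled preorders has a fully complete orthodox calculus for $\mathcal F_\downarrow$. The same holds under any additional first-order conditions on the preorder. Conditional logics beyond $CK$ were left for further work in [15]; Sano [13] treats Lewis's counterfactuals.

## 3. Explicit Axioms and Named Models

Theorem 2.5 does not say what a convenient set of axioms looks like. We now give one under a one-step condition. The criteria of [15] require consistent sets to be realized over a full powerset, or over the finite subsets without witnesses. A named model needs less: its algebra of definable sets is countable, and the witnesses are already present.

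An argument of $\heartsuit$ is *$k$-bounded*, for $k\geq 1$, if for all values of the other arguments,
$$t\models\heartsuit(\dots,A,\dots)\iff t\models\heartsuit(\dots,B,\dots)\text{ for some }B\subseteq A\text{ with }|B|\le k.$$
Fix a possibly empty collection of bounded arguments, called *declared*, and a bound $k$ for each. We write $\spadesuit$ for an operator viewed as a function of one declared argument, with the other arguments held fixed.

**Definition 3.1.** Let $\mathfrak A\subseteq\mathcal PX$. A *description* over $\mathfrak A$ is a set $\nu$ of formal expressions $\heartsuit(\vec A)$ with $\vec A$ in $\mathfrak A$. It is

- *realizable* if some $t\in TX$ satisfies exactly those expressions over $\mathfrak A$ that lie in $\nu$;
- *finitely realizable* if, for each finite set of expressions over $\mathfrak A$, some $t\in TX$ agrees with $\nu$ on that set;
- *pasted* if $\spadesuit A\in\nu$ always implies $\spadesuit B\in\nu$ for some $B\subseteq A$ with $|B|\le k$.

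The structure $T$ has the *pasting property* if every pasted, finitely realizable description over $\mathfrak A$ is realizable, whenever $X$ is nonempty and countable and $\mathfrak A$ is a countable Boolean subalgebra of $\mathcal PX$ containing the singletons.

Let $\mathcal R$ be a set of sound one-step rules. A description over $\mathcal PY$ *respects* $\mathcal R$ if, read as a truth assignment, it satisfies $\beta\tau$ whenever $\alpha/\beta\in\mathcal R$ and $\alpha$ evaluates to $Y$ under $\tau$. We call $\mathcal R$ *one-step complete* if, for finite nonempty $Y$, all such descriptions are finitely realizable. This is the ordinary, weak notion. The set of all sound one-step rules always has it [14].

**Definition 3.2.** The calculus $\mathbf H\mathcal R$ for $\mathcal F$ extends the basic axioms and rules by $\mathcal R$ and
$$(\mathrm{Name})\ \frac{x\to\phi}{\phi}\qquad\qquad(\mathrm{Paste})\ \frac{\bigwedge_{r=1}^k@_{x_r}\phi\wedge@_u\spadesuit(x_1\vee\dots\vee x_k)\to\psi}{@_u(\spadesuit\phi\wedge\neg\spadesuit\bot)\to\psi},$$
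where $x$ and the pairwise distinct $x_r$ do not occur in the conclusions.

The calculus $\mathbf O\mathcal R$ for $\mathcal F_\downarrow$ extends the basic axioms and rules by $\mathcal R$ and the axioms
$$(\mathrm{Bd})\qquad @_u\spadesuit\phi\to E_0 .$$
Here $x_1,\dots,x_k$ are fresh, $\xi_r=x_1\vee\dots\vee x_r$ with $\xi_0=\bot$, and
$$E_k=@_u\spadesuit\xi_k,\qquad E_r=@_u\spadesuit\big(\xi_r\vee(\phi\wedge{\downarrow}x_{r+1}.E_{r+1})\big)\quad(0\le r<k).$$

The two rules are those of [15], with a conjunct $\neg\spadesuit\bot$ that allows for operators true of the empty set. Both preserve $M\models\phi$. For the Kripke diamond, (Bd) is a variant of the axiom $\mathrm{BG}_\downarrow$ of [4]. For the graded operator $\Diamond_1$ ("more than one") it reads
$$@_u\Diamond_1\phi\to@_u\Diamond_1\Big(\phi\wedge{\downarrow}x.@_u\Diamond_1\big(x\vee(\phi\wedge{\downarrow}y.@_u\Diamond_1(x\vee y))\big)\Big).$$

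**Lemma 3.3.** *The axioms (Bd) are valid, so $\mathbf O\mathcal R$ is orthodox.*

*Proof.* Let $t$ be the value of $\gamma$ at the state named $u$, and let $B$ be the set of values of $x_1,\dots,x_r$. We show by downward induction on $r$ that $E_r$ holds whenever $t\models\spadesuit(B\cup F)$ for some $F\subseteq[\![\phi]\!]$ with $|F|\le k-r$.

For $r=k$ this is immediate. For $r<k$, every $a\in F$ satisfies $\phi\wedge{\downarrow}x_{r+1}.E_{r+1}$, by the inductive hypothesis for $B\cup\{a\}$ and $F\setminus\{a\}$. Bounded arguments are monotone, so $E_r$ holds. The case $r=0$ and boundedness give (Bd). ∎

The next two lemmas adapt the Henkin construction of [15]. Fix one of the two calculi and a theory $\Theta$, and write $\vdash$ for derivability from $\Theta$. In $\mathbf O\mathcal R$, the rule (Name) is derivable from $\downarrow$-generalization and $(\mathrm{Name}_\downarrow)$. The basic axioms give
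$$\vdash v\to(\phi\leftrightarrow@_v\phi),\qquad\text{hence}\qquad\vdash@_uv\to(@_u\phi\leftrightarrow@_v\phi).\tag{4}$$
So in both calculi we may infer $\phi$ from $@_x\phi$ when $x$ is not free in $\phi$. We call this derived rule (Name′).

**Lemma 3.4 (Lindenbaum lemma).** *For every $\Theta$-consistent set $\Psi$ of sentences, there are a variable $x_0$ and a maximal $\Theta$-consistent set $K$ of $@$-formulas such that $@_{x_0}\psi\in K$ for all $\psi\in\Psi$, and the following hold.*

1. *If $@_u\neg(\heartsuit(\vec\phi)\leftrightarrow\heartsuit(\vec\psi))\in K$, then $@_v\neg\bigwedge_l(\phi_l\leftrightarrow\psi_l)\in K$ for some name $v$.*
2. *In the case of $\mathbf H\mathcal R$: if $@_u(\spadesuit\phi\wedge\neg\spadesuit\bot)\in K$, then $K$ contains $@_{v_1}\phi,\dots,@_{v_k}\phi$ and $@_u\spadesuit(v_1\vee\dots\vee v_k)$ for some names $v_r$.*

*Proof.* The set $\{@_{x_0}\psi\mid\psi\in\Psi\}$ is consistent by (Name′). Run through all $@$-formulas and add each one that preserves consistency, together with the witnesses that (1) and (2) demand for it. Use fresh variables as witnesses; only finitely many variables occur free at each stage. For clause 2, consistency is preserved by (Paste).

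For clause 1, put $\varepsilon=\bigwedge_l(\phi_l\leftrightarrow\psi_l)$. Suppose that $\vdash\kappa\to@_y\varepsilon$, where $\kappa$ is a conjunction of members of the current set and $y$ is fresh. As $\vdash\kappa\leftrightarrow@_w\kappa$ for every name $w$, we get $\vdash@_y(\kappa\to\varepsilon)$, and then $\vdash@_u\kappa\to\varepsilon$ by (Name′). Congruence and (mob) give $\vdash@_u\kappa\to(\heartsuit(\vec\phi)\leftrightarrow\heartsuit(\vec\psi))$. Prefixing $@_u$ shows that the current set was already inconsistent. ∎

By (4), the condition $@_uv\in K$ defines an equivalence relation on names. Let $X$ be the set of its classes $[u]$. The sets $\hat\phi=\{[u]\mid@_u\phi\in K\}$ are well defined, and the map $\phi\mapsto\hat\phi$ preserves Boolean operations. These sets form a countable Boolean algebra $\mathfrak A$ containing the singletons. By clause 1 of Lemma 3.4, there are descriptions $\nu_{[u]}$ over $\mathfrak A$ with
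$$\heartsuit(\hat\phi_1,\dots,\hat\phi_n)\in\nu_{[u]}\iff@_u\heartsuit(\phi_1,\dots,\phi_n)\in K.\tag{5}$$

**Lemma 3.5.** *If $\mathcal R$ is one-step complete, then each $\nu=\nu_{[u]}$ is finitely realizable and pasted.*

*Proof.* *Finite realizability.* Take a finite subalgebra of $\mathfrak A$, with set of atoms $Y$ and quotient map $f:X\to Y$. We show that $\nu'=\{\heartsuit(\vec A)\mid\heartsuit(f^{-1}\vec A)\in\nu\}$ respects $\mathcal R$.

Let $\alpha/\beta\in\mathcal R$, with $\alpha$ evaluating to $Y$ under $\tau$. Choose a substitution $\sigma$ with $\widehat{\sigma(p)}=f^{-1}\tau(p)$, so that $\widehat{\alpha\sigma}=X$. Choose also truth values $e(p)\in\{\top,\bot\}$ satisfying $\alpha$. As in [14], put
$$\sigma'(p)=(\alpha\sigma\wedge\sigma(p))\vee(\neg\alpha\sigma\wedge e(p)).$$
Then $\alpha\sigma'$ is an instance of a tautology, so $@_u\beta\sigma'\in K$. Since $\widehat{\sigma'(p)}=\widehat{\sigma(p)}$, the description $\nu'$ satisfies $\beta\tau$.

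Hence $\nu'$ is finitely realizable. Transporting its realizers along a section of $f$ shows, by (1), that $\nu$ is finitely realizable.

*Pastedness.* For $\mathbf H\mathcal R$, either $B=\emptyset$ works or clause 2 of Lemma 3.4 applies. For $\mathbf O\mathcal R$, we prove the following by downward induction on $r$. If $E_r[v_1/x_1,\dots,v_r/x_r]\in K$ and $B=\{[v_1],\dots,[v_r]\}$, then $\spadesuit(B\cup F)\in\nu$ for some $F\subseteq\hat\phi$ with $|F|\le k-r$.

For $r=k$, take $F=\emptyset$. For $r<k$, (5) and (DA) give $\spadesuit(B\cup Z)\in\nu$, where
$$Z=\{[v]\in\hat\phi\mid E_{r+1}[v_1/x_1,\dots,v_r/x_r,v/x_{r+1}]\in K\}.$$
If $Z$ is empty, take $F=\emptyset$. Otherwise apply the inductive hypothesis to some $[v]\in Z$, and add $[v]$ to the resulting set. The case $r=0$ and (Bd) show that $\nu$ is pasted. ∎

**Theorem 3.6.** *If $T$ has the pasting property and $\mathcal R$ is one-step complete, then $\mathbf H\mathcal R$ is fully complete for $\mathcal F$, and the orthodox calculus $\mathbf O\mathcal R$ is fully complete for $\mathcal F_\downarrow$. Moreover, every structure with the pasting property is compact.*

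*Proof.* Soundness has been established. Given a $\Theta$-consistent set $\Psi$, take $K$ and $X$ as above. By Lemma 3.5 and the pasting property, we can choose $\gamma([u])\in TX$ realizing $\nu_{[u]}$. Put $V(p)=\hat p$, $V(i)=[i]$ and $g(x)=[x]$. Induction on the size of $\phi$ gives $[\![\phi]\!]_g=\hat\phi$, using (5) for modalities and (DA) for the binder. So $\Psi$ holds at $[x_0]$. Every state has a name, and $K$ contains $@_u\theta[\vec v/\vec x]$ for all $\theta\in\Theta$ and all names $u,\vec v$. Thus $(X,\gamma,V)$ is a countable model of $\Theta$.

For the last claim, $\mathcal P$ has the pasting property with $\Diamond$ declared 1-bounded: realize $\nu$ by $\{a\mid\Diamond\{a\}\in\nu\}$. Realizing the two components separately shows that $T\times\mathcal P$ has it too. So $T\times\mathcal P$ satisfies statement (c) of Theorem 2.5, and $T$ is compact. ∎

Each completeness theorem of [15] assumes the following condition, with no arguments, all arguments or some arguments declared:

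> $(*)$ For every set $X$, every one-step $\mathcal R$-consistent set of Boolean combinations of expressions over $\mathcal PX$ whose declared arguments are finite is satisfied by an element of $TX$.

Here one-step consistency means propositional consistency with the conclusions of all rule instances whose premise evaluates to $X$. By soundness, finitely satisfiable sets are one-step consistent.

**Proposition 3.7.** *Condition $(*)$ implies the hypotheses of Theorem 3.6.*

*Proof.* For finite $X$, condition $(*)$ gives one-step completeness. Let $\nu$ be pasted and finitely realizable. By $(*)$, some $t$ agrees with $\nu$ on all expressions whose declared arguments are finite. An arbitrary expression holds of $t$ iff it does so after the declared arguments are shrunk to suitable finite subsets. The same is true of membership in $\nu$, by pastedness and by monotonicity, which follows from finite realizability. So $t$ realizes $\nu$. ∎

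The question in [15] therefore has a positive answer, with explicit axioms, for every logic that meets the criteria of that paper. In each of the next three examples, the pasting property holds, while $(*)$ fails for every choice of rules and declared arguments.

**Example 3.8 (Infinitely many successors).** Over multisets $\mu:X\to\mathbb N\cup\{\infty\}$, let $\mu\models\Diamond^\infty A$ iff $\sum_{a\in A}\mu(a)=\infty$. This operator is not bounded.

If $\nu$ is finitely realizable, then $I=\{A\in\mathfrak A\mid\Diamond^\infty A\notin\nu\}$ is an ideal. If $I=\mathfrak A$, take $\mu=0$. Otherwise enumerate $I$ as $B_0,B_1,\dots$, and list each member of $\mathfrak A\setminus I$ infinitely often as $A_0,A_1,\dots$. Choose $a_n\in A_n\setminus(B_0\cup\dots\cup B_n)$. Then $\mu(a)=|\{n\mid a_n=a\}|$ realizes $\nu$. So the pasting property holds, and $\mathcal R$ may be taken to be the rules of the modal logic $K$.

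Condition $(*)$ fails for the description $\{\Diamond^\infty A\mid A\in\mathcal U\}$, where $\mathcal U$ is a nonprincipal ultrafilter on $\mathbb N$. It is finitely realizable. A realizer would have finite weights and infinite support, and so would give infinite weight to two disjoint sets.

**Example 3.9 (Instantial neighbourhood logic [2]).** Let $T$ be the double covariant powerset functor. Put $t\models\Box(A_1,\dots,A_n;B)$ iff some $N\in t$ is contained in $B$ and meets every $A_l$. Declare the arguments $A_l$ to be 1-bounded.

Let $\nu$ be pasted and finitely realizable. For $F=\{a_1,\dots,a_m\}$ and $B\in\mathfrak A$, abbreviate $\Box(\{a_1\},\dots,\{a_m\};B)$ to $\Box(F;B)$. Call $(F,B)$ *admissible* if $\Box(F;B)\in\nu$; this forces $F\subseteq B$. Given an admissible pair and $A\in\mathfrak A$, finite realizability puts $\Box(F;B\setminus A)$ or $\Box(F,A;B)$ into $\nu$. In the second case, pastedness makes $(F\cup\{a\},B)$ admissible for some $a\in A$.

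Running through $\mathfrak A$, we extend each admissible pair to a sequence of admissible pairs $(F_n,B_n)$. The $F_n$ increase, the $B_n$ decrease, and every $A\in\mathfrak A$ eventually meets $F_n$ or misses $B_n$. The set $N=\bigcup_nF_n$ is contained in every $B_n$. Let $t$ consist of all sets $N$ obtained in this way.

If $\Box(\vec A;B)\in\nu$, then pastedness gives an admissible $(F,B)$ with $F$ meeting every $A_l$, so $t\models\Box(\vec A;B)$. Conversely, suppose that $N\in t$ meets every $A_l$ and lies in $B$. For large $n$, the set $F_n$ meets every $A_l$, and $B_n\subseteq B$ because no $F_m$ meets $X\setminus B$. Finite realizability then gives $\Box(\vec A;B)\in\nu$. So $t$ realizes $\nu$.

The last argument of $\Box$ is not bounded. Condition $(*)$ fails on $X=\mathbb N$ for
$$\{\Box(\,;X),\ \neg\Box(\,;\emptyset)\}\cup\{\neg\Box(\{a\};X)\mid a\in X\}.$$

**Example 3.10 (Coalition logic [12]).** Fix a finite nonempty set $\mathit{Ag}$ of agents. Let $TX$ consist of the strategic games with outcomes in $X$, and let $[Q]A$ say that the coalition $Q$ can force the outcome into $A$. Declare $[\mathit{Ag}]$ to be 1-bounded.

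Goranko, Jamroga and Turrini [7] prove that $E:\mathcal P\mathit{Ag}\to\mathcal{PP}X$ is the effectivity function of a game iff the following hold:

- each $E(Q)$ is upward closed, contains $X$ and omits $\emptyset$;
- $Y\in E(Q)$ and $Y'\in E(Q')$ imply $Y\cap Y'\in E(Q\cup Q')$ for disjoint $Q,Q'$;
- $X\setminus Y\notin E(\emptyset)$ implies $Y\in E(\mathit{Ag})$;
- $E(\emptyset)$ has a least element.

Let $\nu$ be pasted and finitely realizable, and put $S=\{a\mid[\mathit{Ag}]\{a\}\in\nu\}$. Then $[\mathit{Ag}]A\in\nu$ iff $A$ meets $S$, and dually $[\emptyset]A\in\nu$ iff $S\subseteq A$. Define
$$E(Q)=\{Y\subseteq X\mid A\cap S\subseteq Y\text{ for some }A\text{ with }[Q]A\in\nu\}.$$
Then $E(\emptyset)$ consists of the supersets of $S$, and $E(\mathit{Ag})$ of the sets meeting $S$. This gives the last two conditions. The first two are inherited from $\nu$, using that $[Q]A$ implies $[\mathit{Ag}]A$. Finally, $E$ agrees with $\nu$ on $\mathfrak A$: if $[Q]A\in\nu$ and $A\cap S\subseteq B\in\mathfrak A$, then $[\emptyset]((X\setminus A)\cup B)\in\nu$, whence $[Q]B\in\nu$. So $\nu$ is realizable.

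Condition $(*)$ fails for $\{\neg[\mathit{Ag}]\{a\}\mid a\in\mathbb N\}$. In fact (Paste) cannot be dropped from $\mathbf H\mathcal R$. The pure axiom $\neg[\mathit{Ag}]x$ holds in no game frame. It does hold in the neighbourhood frame on $\mathbb N$ where every $[Q]$ means membership in a fixed nonprincipal ultrafilter, and that frame validates all sound one-step rules as well as (Name). This corrects the treatment of coalition logic in [15], which relies on Pauly's representation theorem as it stood before the amendment in [7].

## 4. One-Step Axioms for Predicate Logic

When quantifiers are available, one-step axioms suffice for every compact structure. Let $\mathcal N$ be the *neighbourhood structure* for $\Lambda$: the set $\mathcal NX$ consists of all descriptions over $\mathcal PX$, and satisfaction is membership. It has the pasting property trivially, so it is compact. Every $T$-model induces an $\mathcal N$-model with the same truth sets.

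Consider the first-order language with a sort of points and a sort of sets, and with atoms $x=y$, $x\in A$ and $\heartsuit(\vec A)$ (cf. [8]). It is interpreted in triples $(X,\mathfrak B,\nu)$, where $X\neq\emptyset$, $\emptyset\ne\mathfrak B\subseteq\mathcal PX$, and $\nu$ is a description over $\mathfrak B$. Equality of sets is definable by extensionality. The *one-step theory* $\mathrm{Th}_1(T)$ consists of the sentences that are true whenever $\nu$ is realizable. Its definition does not mention coalgebras.

Given such a sentence $\theta$ and a finite nonempty $\Delta\subseteq\mathcal F_\exists$, we form an $\mathcal F_\exists$-sentence $\theta^\Delta$ as follows. Replace each quantifier $\exists A$ by a disjunction over $\phi\in\Delta$. In each disjunct, quantify existentially over a fresh copy of the free variables of $\phi$, and put the renamed formula $\phi'$ in place of $A$. Read $x\in A$ as $@_x\phi'$, and $x=y$ as $@_xy$.

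Then $\theta^\Delta$ holds at a state $c$ iff $\theta$ holds for the description of $\gamma(c)$ over the family of all sets $[\![\phi]\!]_g$ with $\phi\in\Delta$. The *one-step axioms* of $T$ are the sentences $\forall x.@_x\theta^\Delta$ with $\theta\in\mathrm{Th}_1(T)$. They are valid in $T$-models.

**Theorem 4.1.** *The structure $T$ is compact iff the following holds: every set of $\mathcal F_\exists$-sentences that is satisfiable in an $\mathcal N$-model of the one-step axioms of $T$ is satisfiable in a countable $T$-model.*

*Proof.* For "if", let $\Sigma$ be finitely satisfiable over $T$. Then $\Sigma$ together with the one-step axioms is finitely satisfiable over $\mathcal N$, and we apply compactness of $\mathcal N$.

For "only if", compactness of $T$ reduces the claim to a single sentence $\sigma$, satisfied in an $\mathcal N$-model $H$ of the one-step axioms. We adapt Lindström's argument [10], treating all states at once.

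*Approximations.* Let $\Delta$ be the set of subformulas of $\sigma$, and let $\mathfrak B$ be the family of their truth sets in $H$ under all assignments. Restrict the two-sorted language to the finitely many operators in $\sigma$. For each state $c$, the triple $H_c=(H,\mathfrak B,\nu_c)$ satisfies $\mathrm{Th}_1(T)$, where $\nu_c$ is the description at $c$.

The theory of $H_c$ up to quantifier rank $n$ is expressed by a single sentence, whose negation is therefore not in $\mathrm{Th}_1(T)$. Hence $H_c$ agrees up to rank $n$ with a triple $D_{c,n}=(X_{c,n},\mathfrak B_{c,n},\nu_{c,n})$ realized by some $t_{c,n}\in TX_{c,n}$. By Fraïssé's theorem, there are nonempty sets $I^{c,n}_0,\dots,I^{c,n}_n$ of finite partial isomorphisms from $D_{c,n}$ to $H_c$ such that each map in $I^{c,n}_{m+1}$ extends, back and forth, to maps in $I^{c,n}_m$.

*One model containing all the data.* Form a $T$-model $W$ on the disjoint union of $H$, $\mathfrak B$, $\mathbb N$, all $X_{c,n}$ and $\mathfrak B_{c,n}$, the partial isomorphisms, and new states $s_{c,n}$. Let $\gamma(s_{c,n})$ be the image of $t_{c,n}$ under the inclusion, and define $\gamma$ arbitrarily elsewhere. Interpret the nonmodal symbols of $\sigma$ as in $H$. Further relation symbols record:

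- the decomposition of the carrier, with $c$ and $n$ as arguments, and the order on $\mathbb N$;
- the structures $H_c$ and $D_{c,n}$;
- the graphs of the partial isomorphisms, and the sets $I^{c,n}_m$;
- for each $\phi\in\Delta$, the relation $S_\phi(c,\vec a)$ saying that $\phi$ holds in $H$ at $c$ under $\vec a$.

For $a\in X_{c,n}$, let $r_a:W\to X_{c,n}$ fix $X_{c,n}$ and send all other states to $a$. For $\vec B$ in $\mathfrak B_{c,n}$, (1) gives
$$\heartsuit(\vec B)\in\nu_{c,n}\iff\gamma(s_{c,n})\models\heartsuit(r_a^{-1}\vec B).\tag{6}$$
The set $r_a^{-1}B$ is defined by ${\downarrow}y.(y\in B\vee(y\notin X_{c,n}\wedge a\in B))$. So (6), quantified over $c,n,a,\vec B$, is an $\mathcal F_\exists$-sentence.

*Passing to a nonstandard index.* Take all sentences in these symbols that hold throughout $W$. Add sentences saying that a new unary predicate is nonempty and that, for each $m$, its members are numbers with at least $m$ predecessors. This set is finitely satisfiable, so it has a countable $T$-model $W^*$ containing a nonstandard number $n^*$. We use stars for interpretations in $W^*$.

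Fix $c\in H^*$. The maps coded in the sets $I^{c,n^*}_{n^*-j}$, for standard $j$, form a nonempty back-and-forth system between the countable structures $D^*_{c,n^*}$ and $H^*_c$. There is thus an isomorphism between them; let $h_c:X^*_{c,n^*}\to H^*$ be its action on points. Choose $a\in X^*_{c,n^*}$, define $r_a$ in $W^*$ as before, and put
$$\gamma'(c)=T(h_c\circ r_a)(\gamma^*(s_{c,n^*}))\in TH^*.$$
Identify the elements of $\mathfrak B^*$ with their sets of members. By (6) in $W^*$ and by (1), $\gamma'(c)$ realizes the description of $H^*_c$.

In $W$, the relations $S_\phi$ obey the inductive truth clauses over $H$. The modal clause says that the sets given by the $S_{\phi_l}$ belong to $\mathfrak B$, and that $S_{\heartsuit(\vec\phi)}$ is read off from $\nu_c$. These clauses are first-order, so they hold in $W^*$. By induction, $S^*_\phi$ is the truth relation of $\phi$ in the $T$-model $(H^*,\gamma')$, with the valuation inherited from $W^*$. Since $S^*_\sigma$ is nonempty, $\sigma$ is satisfiable there. ∎

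Consequently, adding the one-step axioms to a strongly complete calculus for neighbourhood semantics, such as that of [11], gives a strongly complete calculus for the predicate logic of any compact structure. This covers Examples 2.6, 2.7 and 3.8–3.10.

## 5. Conclusions

For coalgebraic hybrid logics with local binding and a diamond, compactness is exactly what is needed for pure completeness over countable models, and it already yields an orthodox calculus. Sufficiency holds for all structures, with or without a diamond. Under the pasting property, which strictly weakens the earlier criteria, the orthodox calculus adds to the basic system only ordinary one-step rules and one axiom scheme per declared argument.

Two questions remain. We do not know whether the diamond can be dropped from the converse in Theorem 2.5. Also, for compact structures without the pasting property, our one-step axioms use quantifiers, while the orthodox axioms for $\mathcal F_\downarrow$ come from an enumeration of validities. It would be useful to have short axiom schemes in such cases, preferential conditional logic in particular.
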